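\documentclass[a4paper,11pt]{article}

\usepackage{jheppub}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{framed}

\newcommand{\K}{\mathcal{K}_{\mathrm{BPS}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\CE}{\mathcal{C}_E}
\newcommand{\Slow}{\mathcal{S}_{\rm low}}
\newcommand{\Fut}{\overline{\mathcal{C}^+}}
\newcommand{\Cone}{\operatorname{Cone}}

\title{The BPS String Charge Cone of 6d $\mathcal N=(1,0)$ Supergravity without Ray Completeness as an Input}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{The tensor moduli space of six-dimensional $\mathcal N=(1,0)$ supergravity is dual to the cone spanned by BPS string charges. Hamada, Kim and Xu recently reconstructed this cone from low-energy data for $T\leq10$ tensor multiplets, and for larger $T$ under a conjectural BPS Ray Completeness Hypothesis. We prove their reconstruction formula without this hypothesis for every $T\geq2$ with non-zero gravitational anomaly vector, and we then derive the hypothesis from their remaining assumptions. The main tool is a Riemann--Roch theorem for the string charge lattice, which follows from flowing the tensor moduli along the gravitational anomaly vector and requires no geometric realization. For $T\geq3$ we also identify the E-string generators in closed form, and we show that a proposed set of fixed generators extends to a consistent BPS cone if and only if it passes three finite tests.}

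\begin{document}
\maketitle

\section{Introduction}
\label{sec:intro}

Chirality and supersymmetry leave little freedom in six-dimensional $\mathcal N=(1,0)$ supergravity, which makes it one of the few places where questions of the Swampland program~\cite{Vafa} can have complete answers. Much of the recent progress has come from BPS strings. Their worldsheet anomalies constrain the bulk spectrum~\cite{KSV}, and the strings that become tensionless at the boundary of the tensor moduli space must belong to the classified superconformal field theories (SCFTs), little string theories (LSTs) or critical strings~\cite{HMRV,LST,Bhardwaj}.

Kim, Vafa and Xu~\cite{KVX} turned this observation into a description of the tensor branch by a convex cone $\K$ of BPS string charges. They showed that, if $T\geq1$ and the gravitational anomaly vector $b_0$ is non-zero, there is a distinguished null charge $f$, the $H$-string, and they used it to prove $T\leq193$. The same framework led to a classification of building blocks~\cite{HJK} and to bounds on intersection numbers~\cite{KX}.

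Hamada, Kim and Xu~\cite{HKX} then asked whether the effective field theory (EFT) determines $\K$. The gauge sector and the LSTs of the $H$-string supply a fixed set $\F$ of generators, and all other generators are E-strings. Among the numerical candidates for these E-strings, intersection with $f$ singles out a lowest-ordered set $\Slow$. The main result of~\cite{HKX} is
\begin{equation}
 \K=\Cone(\F\cup\Slow)\,.
 \label{eq:main}
\end{equation}
It is proved there directly for $T\leq9$, and for $T=10$ with an input on null boundaries. For general $T\geq11$ the derivation needs two more ingredients. Each charge in $\Slow$ must be shown to be locally admissible as a supersymmetric source, and one must assume the \emph{BPS Ray Completeness Hypothesis}, according to which every admissible charge direction contains a BPS configuration. Whether global constraints can replace this hypothesis is posed in~\cite{HKX} as an open problem. The existence of a consistent cone for given fixed data is also left open.

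In this paper we settle both problems, using only inputs already adopted in~\cite{HKX}. The key step is to show that every lattice charge with
\begin{equation}
 Q^2+b_0\cdot Q\geq0\,,\qquad f\cdot Q\geq0
 \label{eq:RRintro}
\end{equation}
lies in $\K$. On a rational surface this is a consequence of the Riemann--Roch theorem, which is how~\cite{HKX} treats F-theory models. We show that it follows from the structure of the tensor cone alone. All E-string candidates obey~\eqref{eq:RRintro}, so~\eqref{eq:main} holds for every $T\geq2$. Neither the hypothesis, nor local admissibility, nor the null-boundary input is needed.

Three further results follow. First, every lattice charge in $\K$ has a BPS-populated multiple, so BPS Ray Completeness becomes a theorem in this framework. Second, the E-string generators are exactly the candidates in a single orbit of the Cremona group, so each candidate can be tested without reference to the others. Third, fixed data admit a consistent cone if and only if three finite conditions hold. This replaces the all-degree arguments that had to be devised case by case in~\cite{HKX}.

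Our methods are borrowed from the theory of surfaces. The flow we use is a lattice version of the minimal model program with scaling~\cite{Mori,BCHM}. Reduction by Cremona transformations goes back to Noether, and appears in the form we need in~\cite{Nagata,DO,LiLi}. The iterative construction of the Zariski decomposition is due to Zariski and Fujita~\cite{Zariski,Fujita}, and the decomposition was brought into the EFT in~\cite{KX}. Since there is no surface here, we prove the lattice statements that we need.

Section~\ref{sec:setup} lists the inputs and their first consequences. Section~\ref{sec:unique} proves~\eqref{eq:main} and the closed form of the generators. Section~\ref{sec:population} treats BPS population, and Section~\ref{sec:existence} gives the existence criterion together with examples. Section~\ref{sec:geometry} compares the results with geometry, and Section~\ref{sec:conclusion} contains our conclusions.

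\section{Tensor cone and BPS generators}
\label{sec:setup}

This section fixes the assumptions and notation. It also derives two elementary properties of the tensor cone that are used throughout.

\subsection{Physical inputs}
\label{sub:inputs}

String charges lie in a unimodular lattice $\Gamma$ of signature $(1,T)$, and a BPS string of charge $Q$ has tension $J\cdot Q$ at the point $J$ of the tensor branch. We write $\Fut$ for the closed future cone and $\Cone$ for the closed conical hull. As in~\cite{HKX}, a charge is \emph{populated} if it is carried by a BPS string or by a finite aligned collection of BPS strings. A finite sum of populated charges is therefore populated. We take $T\geq2$ and $b_0\neq0$, and we assume the following statements from Section~2 of~\cite{HKX}, which originate in~\cite{KVX}.

\begin{itemize}
\item[(A1)] \emph{Lattice.} There is an orthogonal basis $\ell,x_1,\dots,x_T$ of $\Gamma$ with\footnote{Ref.~\cite{HKX} uses the basis $f,F_0,y_j$ of a blown-up Hirzebruch surface, with $F_0^2=-n$ and $f\cdot F_0=1$. For $n=2k+1$ put $x_1=F_0+kf$. For $n=2k$ put $x_1=F_0+kf-y_1$ and replace $y_1$ by $f-y_1$. Then $\ell=f+x_1$, and the $y_j$ are the remaining $x_i$.}
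\begin{equation}
 \ell^2=1\,,\qquad x_i^2=-1\,,\qquad b_0=3\ell-\sum_ix_i\,,\qquad f=\ell-x_1\,.
\end{equation}
In particular $b_0^2=9-T$, $f^2=0$ and $b_0\cdot f=2$.

\item[(A2)] \emph{Generators.} We have $\K=\Cone(\B)$ for a set $\B\subset\Gamma$ of generators. Distinct generators intersect non-negatively, and each generator has
\begin{equation}
 (C^2,\,b_0\cdot C)=(-n,\,2-n)\ \text{ with }1\leq n\leq12\,,\qquad\text{or}\qquad(-1,-1)\,.
 \label{eq:types}
\end{equation}

\item[(A3)] \emph{Tensor cone.} The dual cone $\T=\K^\vee$ has non-empty interior, contains $f$, and lies in $\Fut$.

\item[(A4)] \emph{Gravitational charge.} We have $b_0\in\K$.
\end{itemize}
By duality, (A3) implies that $\K$ contains $\Fut$ and contains no line. Population enters only in Section~\ref{sec:population}. There we use that the generators are populated. For $T=9$ we also use that some positive multiple of $b_0$ is populated, which is the statement from which (A4) is obtained in~\cite{KVX,HKX}.

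\subsection{Fixed generators and E-string candidates}

We call $d(Q)=f\cdot Q$ the degree of $Q$. After the removable M-strings have been eliminated by Weyl reflections, the generators split as $\B=\F\sqcup\G$~\cite{HKX}. The finite set $\F$ is fixed by the EFT data, and it includes the set $\F_{\rm LST}$ of all generators of degree zero. The unknown set $\G$ consists of external E-strings, and it is contained in the candidate set
\begin{equation}
 \CE=\{e\in\Gamma\mid e^2=-1,\ b_0\cdot e=1,\ d(e)>0,\ e\cdot F\geq0\text{ for all }F\in\F\}\,.
\end{equation}
The lowest-ordered set of~\cite{HKX} is
\begin{equation}
 \Slow=\{e\in\CE\mid\text{no }e'\in\CE\text{ has }e\cdot e'<0\text{ and }d(e')<d(e)\}\,.
\end{equation}
The plane spanned by $f$ and $b_0$ is Lorentzian, so its orthogonal complement is negative definite. Hence $e^2=-1$, $b_0\cdot e=1$ has finitely many solutions in each degree. Two distinct solutions of equal degree have $(e-e')^2=-2-2e\cdot e'<0$, and so, as observed in~\cite{HKX},
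\begin{equation}
 e\neq e'\,,\quad d(e)=d(e')\quad\Longrightarrow\quad e\cdot e'\geq0\,.
 \label{eq:equal}
\end{equation}

We will also use the even integer $c(Q)=Q^2+b_0\cdot Q$. For a supergravity string, $3c(Q)$ is the right-moving central charge~\cite{KSV}. For any $C$ of a type listed in~\eqref{eq:types},
\begin{equation}
 c(Q-C)\geq c(Q)-2\,Q\cdot C-2\,,
 \label{eq:csub}
\end{equation}
with equality for the types $(-n,2-n)$. The charges satisfying~\eqref{eq:RRintro} form the set
\begin{equation}
 \U=\{Q\in\Gamma\mid c(Q)\geq0,\ d(Q)\geq0\}\,,
\end{equation}
which contains $\CE$ and every lattice point of $\T$.

\subsection{Projections and local finiteness of walls}
\label{sub:walls}

Let $S\subset\B$ have negative-definite Gram matrix, and let $\pi_S$ be the orthogonal projection onto $S^\perp$. If $X$ is non-negative on $S$, then $\pi_SX-X$ is a non-negative combination of $S$. To see this, write it as $Y_+-Y_-$, where $Y_\pm$ are non-negative combinations with disjoint supports. Then $\pi_SX\cdot Y_-=0$ gives $Y_-^2=X\cdot Y_-+Y_+\cdot Y_-\geq0$, so $Y_-=0$. It follows that $\pi_S\T\subseteq\T$, and since $\pi_S$ is self-adjoint,
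\begin{equation}
 \pi_S\,\K\subseteq\K\,.
 \label{eq:proj}
\end{equation}
For $S=\{C\}$, pairing~\eqref{eq:proj} with $f$ gives
\begin{equation}
 X\in\K\,,\quad C\in\B\,,\quad C^2=-1\quad\Longrightarrow\quad d(X)\geq-(X\cdot C)\,d(C)\,.
 \label{eq:order}
\end{equation}
This is the ordering rule of~\cite{HKX}. Equation~\eqref{eq:proj} also shows that each generator is extremal. If $C=X+Y$ with $X,Y\in\K$, then $\pm\pi_{\{C\}}X\in\K$, so $X$ and $Y$ are non-negative multiples of $C$.

Next, let $J\in\T$ be timelike or satisfy $b_0\cdot J>0$. We claim that all but finitely many generators are positive on some neighborhood of $J$. Otherwise there are $J_k\to J$ and distinct generators $C_k$ with $J_k\cdot C_k\leq0$. In a Euclidean norm, $|C_k|\to\infty$, and a subsequence of $C_k/|C_k|$ converges to a non-zero $v\in\K$. Because $C_k^2$ is bounded and $b_0\cdot C_k\leq1$, the vector $v$ is future null with $b_0\cdot v\leq0$. Now $J\cdot v\leq0$ forces $J$ to be a positive multiple of $v$, against our assumption on $J$.

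Near such a $J$, the tensor cone is therefore cut out by the finitely many generators orthogonal to $J$. A charge in $\K\cap J^\perp$ is non-negative on the polyhedral cone that they define, and Farkas' lemma gives
\begin{equation}
 \K\cap J^\perp=\Cone(\B\cap J^\perp)\,,\qquad \B\cap J^\perp\ \text{finite}\,.
 \label{eq:face}
\end{equation}

\section{Uniqueness of the BPS cone for all \texorpdfstring{$T$}{T}}
\label{sec:unique}

The hypothesis of~\cite{HKX} serves to place the lowest-ordered candidates inside $\K$. We now show that all of $\U$ lies there for geometric reasons internal to the tensor cone. We then deduce~\eqref{eq:main} and put $\Slow$ in closed form.

\subsection{Flow along the gravitational charge}
\label{sub:flow}

We claim that there are no $A,B\in\Gamma$ and $J\in\T$ with
\begin{equation}
 A+B=b_0\,,\qquad A\cdot B\leq0\,,\qquad J\cdot A>0\,,\qquad J\cdot B>0\,.
 \label{eq:split}
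\end{equation}
The proof is an induction on $T$ by blowdowns. A blowdown does not preserve the list~\eqref{eq:types}, so we prove the claim for a wider class of data. A \emph{wall system} consists of an integral lattice $\Gamma$ of signature $(1,T)$ with $T\geq0$, a vector $b_0\in\Gamma$ with $b_0^2=9-T$, and a subset $\B\subset\Gamma$ with dual cone $\T$, such that
\begin{itemize}
\item[(W1)] $\T$ has non-empty interior and lies in $\Fut$;
\item[(W2)] $b_0\cdot C\leq C^2+2$ for every $C\in\B$;
\item[(W3)] each $J\in\T$ with $b_0\cdot J>0$ has a neighborhood on which all but finitely many elements of $\B$ are positive.
\end{itemize}
The physical data form a wall system by (A1)--(A3) and Section~\ref{sub:walls}. Suppose that~\eqref{eq:split} holds in some wall system, and take one with $T$ minimal.

\paragraph*{The flow.}
Consider $J_t=J-tb_0$ for $t\geq0$. While $J_t\in\T$ we have $0\leq J\cdot J_t=J^2-t\,b_0\cdot J$, and $b_0\cdot J>0$. Hence $J_t\in\T$ exactly on a compact interval $[0,t_*]$. Write $J_*=J_{t_*}$.

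If $b_0\cdot A>0$, then $A^2=b_0\cdot A-A\cdot B>0$, and $A$ is future timelike because $J\cdot A>0$. The same holds for $B$. This excludes $J_*=0$. In that case $b_0$ would be a positive multiple of $J$, both $A$ and $B$ would be future timelike, and $A\cdot B$ would be positive. It also gives
\begin{equation}
 J_*\cdot A>0\,,\qquad J_*\cdot B>0\,.
 \label{eq:persist}
\end{equation}
Indeed, if $b_0\cdot A\leq0$, then $J_*\cdot A\geq J\cdot A$. If $b_0\cdot A>0$, then $A$ is future timelike and pairs positively with the non-zero causal vector $J_*$. The argument for $B$ is identical.

\paragraph*{The wall.}
By~\eqref{eq:persist} we have $b_0\cdot J_*>0$, so (W3) applies. Near $J_*$, the cone $\T$ agrees with a full-dimensional polyhedral cone defined by finitely many elements of $\B$ orthogonal to $J_*$. After redundant inequalities are dropped, each of these elements defines a facet. The flow leaves $\T$ at $t_*$, so one of them, $C$, has $b_0\cdot C>0$. Its facet is convex and contains $J_*$. Therefore $\T'=\T\cap C^\perp$ has non-empty interior in $C^\perp$. Also $C^2\leq0$, since $C$ is orthogonal to $J_*$.

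Suppose that $C^2=0$. Then $C^\perp$ meets $\Fut$ in a single ray, so $T=1$, and $C$ is a positive multiple of $J_*$. The integers $C\cdot A$ and $C\cdot B$ are positive, and by (W2) their sum is at most two. Thus $A-B$ is orthogonal to the null vector $C$. But $(A-B)^2=b_0^2-4A\cdot B\geq8$, which is impossible. Hence $C^2<0$, and (W2) leaves only
\begin{equation}
 C^2=-1\,,\qquad b_0\cdot C=1\,.
\end{equation}

\paragraph*{The blowdown.}
Project to $\Gamma'=\Gamma\cap C^\perp$ by $Q'=Q+(Q\cdot C)C$, so that
\begin{equation}
 Q_1'\cdot Q_2'=Q_1\cdot Q_2+(Q_1\cdot C)(Q_2\cdot C)\,.
\end{equation}
Then $b_0'^2=9-(T-1)$. Pairings with vectors of $C^\perp$ are unchanged, so the projected set $\B'$ has dual cone $\T'$ and satisfies (W1) and (W3). For $D\in\B$ and $m=D\cdot C$,
\begin{equation}
 D'^2-b_0'\cdot D'=D^2-b_0\cdot D+m(m-1)\geq-2\,,
\end{equation}
which is (W2). Finally, $A\cdot C$ and $B\cdot C$ are integers with sum one, so their product is non-positive and $A'\cdot B'\leq A\cdot B\leq0$. By~\eqref{eq:persist}, the triple $A',B',J_*$ satisfies~\eqref{eq:split} in a wall system with $T-1$ in place of $T$. This contradicts minimality and proves the claim.

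We return to the physical cone. For $Q\in\Gamma$ with $c(Q)\geq0$, take $A=-Q$ and $B=b_0+Q$, so that $A\cdot B=-c(Q)\leq0$. The claim says that no $J\in\T$ has $-J\cdot b_0<J\cdot Q<0$. By (A4), $J\cdot b_0>0$ on the interior of $\T$, which is connected. The continuous function $(J\cdot Q)/(J\cdot b_0)$ avoids the interval $(-1,0)$ there, so it is either everywhere at least $0$ or everywhere at most $-1$. Since $\K=\T^\vee$, we have shown the following.
\begin{framed}
\noindent\textbf{Lattice Riemann--Roch theorem.} If $Q\in\Gamma$ and $Q^2+b_0\cdot Q\geq0$, then exactly one of $Q$ and $-b_0-Q$ belongs to $\K$. In particular,
\begin{equation}
 \U\subset\K\,.
 \label{eq:RR}
\end{equation}
\end{framed}
\noindent The last statement holds because $d(-b_0-Q)<0$ for $Q\in\U$.

One consequence will be needed twice. For non-zero $Q\in\U$ and $C\in\B$,
\begin{equation}
 c(Q-C)\geq0\quad\Longrightarrow\quad Q-C\in\U\,.
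 \label{eq:subtract}
\end{equation}
Otherwise $Q-C\notin\K$, and the theorem gives $C-b_0-Q\in\K$. By extremality of $C$, both $b_0$ and $Q$ are then positive multiples of $C$. This makes $c(Q)$ negative, a contradiction.

\subsection{Selection of the lowest-ordered set}
\label{sub:selection}

By~\eqref{eq:RR}, every candidate lies in $\K$. The rest of the argument follows~\cite{HKX}. Let $C\in\G$, and let $e\neq C$ be a candidate with $e\cdot C<0$. Equations~\eqref{eq:order} and~\eqref{eq:equal} give
\begin{equation}
 d(C)<d(e)\,.
 \label{eq:lower}
\end{equation}
Thus $\G\subseteq\Slow$. Conversely, let $e\in\Slow$. Being spacelike, $e$ is not in $\T$, so $e\cdot C<0$ for some generator $C$. This generator is not in $\F$, so it is in $\G$. If $C\neq e$, then~\eqref{eq:lower} contradicts $e\in\Slow$. Hence $e\in\G$, and we arrive at our main result.
\begin{framed}
\noindent\textbf{Reconstruction theorem.} Under (A1)--(A4), for every $T\geq2$,
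\begin{equation}
 \G=\Slow\,,\qquad\K=\Cone(\F\cup\Slow)\,.
\end{equation}
\end{framed}
Local admissibility played no role. It becomes a constraint on the EFT: if a single charge of $\Slow$ violates the E-string current algebra conditions, the theory is inconsistent.

\subsection{E-string generators as a Cremona orbit}
\label{sub:cremona}

The definition of $\Slow$ compares each candidate with all candidates of lower degree. For $T\geq3$ we can avoid this comparison. Let $W$ be generated by the permutations of the $x_i$ and by the reflection $Q\mapsto Q+(Q\cdot\rho)\rho$, where $\rho=\ell-x_1-x_2-x_3$. This group fixes $b_0$. We call the elements of the orbit $\E=W\cdot x_T$ \emph{exceptional classes}. They include all $x_i$ and $\ell-x_i-x_j$ with $i\neq j$.

Write $Q=a\ell-\sum_im_ix_i$ and $s=m_1+m_2+m_3$. The reflection replaces $a$ by $2a-s$. We call $Q$ \emph{reduced} if $m_1\geq\dots\geq m_T\geq0$ and $a\geq s$. Expanding both sides verifies the identity
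\begin{equation}
 \begin{gathered}
 Q^2=m_3\,(b_0\cdot Q)+Y\,,\\
 Y=(a-s)(a+s-3m_3)+2(m_1m_2-m_3^2)+\sum_{i\geq4}m_i(m_3-m_i)\,.
 \end{gathered}
 \label{eq:noether}
\end{equation}
For reduced $Q$, every term of $Y$ is non-negative. We need three classical facts, which depend only on (A1).

\smallskip
(L1) \emph{The set $\U$ is $W$-invariant and contains $\E$, and its elements have $a\geq0$.} Suppose that $c(Q)\geq0$. The vector $v=2Q+b_0$ has odd coordinates and $v^2\geq9-T$. Its projection to the span of $\ell,x_1,x_2,x_3$ therefore has norm at least $6$. So $v$ pairs with the same non-zero sign with the future causal vectors $f$, $\ell$ and $\ell+\rho$. Since $v\cdot f=2d(Q)+2$, we have $Q\in\U$ if and only if $v\cdot\ell>0$. This condition is preserved by permutations, and also by the reflection, which exchanges $\ell$ and $\ell+\rho$. Moreover $x_T\in\U$, and $(2a+3)^2\geq9$ gives $a\geq0$ on $\U$.

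\smallskip
(L2) \emph{If $Q\in\U$, $E\in\E$ and $c(Q-E)\geq0$, then $Q-E\in\U$. Distinct exceptional classes intersect non-negatively.} For the first statement, (L1) lets us take $E=x_T$, which has degree zero. By~\eqref{eq:csub}, it applies whenever $Q\cdot E<0$. If $E\cdot E'<0$, then $\pm(E-E')\in\U$. The two degrees agree, and $E=E'$ by~\eqref{eq:equal}.

\smallskip
(L3) \emph{A lattice vector that is non-negative on $\E$ is $W$-equivalent to a reduced one.} Since $\ell=(\ell-x_1-x_2)+x_1+x_2$, all vectors in its orbit have $a\geq0$ and $m_i\geq0$. One with minimal $a$ and ordered $m_i$ is reduced.

\smallskip
Combining (L3) with~\eqref{eq:noether}, we obtain for $Q\in\Gamma$
\begin{equation}
 Q^2<0\leq b_0\cdot Q\quad\Longrightarrow\quad Q\cdot E<0\ \text{ for some }E\in\E\,.
 \label{eq:negE}
\end{equation}
Similarly, let $R$ be a primitive null vector that is non-negative on $\E$ and on $b_0$. In its reduced form all terms of~\eqref{eq:noether} vanish, so $a=s$. If $m_3=0$, then $m_2=0$. If $m_3>0$, then $b_0\cdot R=0$ and each $m_i$ equals $0$ or $m_3$. Hence
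\begin{equation}
 R\in W\cdot f\qquad\text{or}\qquad R\in W\cdot(3\ell-x_1-\dots-x_9)\,.
 \label{eq:null}
\end{equation}
By~\eqref{eq:RR} and (A4), this applies to every primitive null charge in $\T$. The condition $b_0\cdot R\in\{0,2\}$, which~\cite{HKX} takes as an input on null boundaries, is thus automatic.

Now let $e\in\G$. By~\eqref{eq:negE} and (L2), there is $E\in\E$ with $e-E\in\U$. Both $E$ and $e-E$ lie in $\K$, so $e=E$ by extremality. Conversely, a candidate $E\in\E$ intersects some $C\in\G\subset\E$ negatively, as in Section~\ref{sub:selection}, and (L2) gives $E=C$. Therefore
\begin{framed}
\begin{equation}
 \G=\Slow=\CE\cap\E\qquad(T\geq3)\,.
 \label{eq:closed}
\end{equation}
\end{framed}
To test a candidate $e$, order its multiplicities. If $m_T\geq0$, then~\eqref{eq:noether} shows that $a<s$, and the reflection lowers $a$. By (L1), repeating this produces $m_T<0$ after at most $\ell\cdot e$ reflections. By (L2), $e$ is a generator exactly when the resulting vector is $x_T$.

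\section{BPS population}
\label{sec:population}

Membership in the closed cone does not by itself give a BPS configuration, since a charge might be only a limit of sums of generators. In this section we close this gap. We begin with an algorithm that decides membership using finitely many generators.

\subsection{A finite membership test}
\label{sub:membership}

Given $X\in\Gamma$, start from $S=\varnothing$. In each round, set $P=\pi_SX$ and let $\Delta$ be the least positive integer with $\Delta P\in\Gamma$. Search the finite set
\begin{equation}
 \F\cup\{e\in\G\mid d(e)\leq\Delta\,d(P)\}
 \label{eq:search}
\end{equation}
for a charge $C$ with $P\cdot C<0$, and proceed as follows.
\begin{enumerate}
\item If there is none, stop. Accept $X$ if $P\in\Fut$, and reject it otherwise.
\item If a charge $C$ is found and the Gram matrix of $S\cup\{C\}$ is not negative definite, reject $X$.
\item Otherwise add $C$ to $S$ and repeat.
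\end{enumerate}
There are at most $T+1$ rounds.

In steps 2 and 3, the vector $C'=\pi_SC$ is a non-negative combination of $S\cup\{C\}$ by Section~\ref{sub:walls}, and $P\cdot C'=P\cdot C<0$. The enlarged set is negative definite exactly when $C'^2<0$. In that case the next round subtracts from $P$ the positive multiple $(P\cdot C'/C'^2)\,C'$. Acceptance therefore gives
\begin{equation}
 X=P+N\,,\qquad P\in\Fut\,,\qquad N=\sum_{C\in S}\alpha_CC\,,\quad\alpha_C\in\mathbb Q_{\geq0}\,.
 \label{eq:zariski}
\end{equation}
So far only mutual non-negativity of the generators has been used. With (A3), it follows that $X\in\K$.

Conversely, let $X\in\K$, so that $P\in\K$ in every round by~\eqref{eq:proj}. If step 2 occurred, then $C'\cdot C=C'^2\geq0$. As $C'$ vanishes on $S$ and is non-negative on all other generators, it would lie in $\T$, contradicting $P\cdot C'<0$. So the algorithm ends in step 1. Any $e\in\G$ with $P\cdot e<0$ has $-P\cdot e\geq1/\Delta$, and by~\eqref{eq:order} it belongs to~\eqref{eq:search}. Hence no generator at all is negative on the final $P$. Thus $X$ is accepted, and~\eqref{eq:zariski} is its Zariski decomposition, with $P\in\T$.

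\subsection{BPS Ray Completeness}
\label{sub:ray}

Let $X\in\K\cap\Gamma$ and decompose it as in~\eqref{eq:zariski}. We show that $P$ is a finite non-negative combination of generators, with one exception at $T=9$. Because $P$ is rational, the coefficients can then be chosen rational.

If $P$ is timelike, it lies in the interior of $\K$, and hence in the convex cone spanned by $\B$ before taking the closure. If $P$ is null and $b_0\cdot P>0$, we apply~\eqref{eq:face} with $J=P$. The remaining non-zero $P$ are multiples of \emph{Type II charges}, by which we mean non-zero $R\in\T\cap\Gamma$ with $R^2=b_0\cdot R=0$. There are none for $T\leq8$, where $b_0$ is timelike. For $T=9$ they are multiples of $b_0$.

Let $T\geq10$, and let $R$ be a primitive Type II charge. By~\eqref{eq:null}, there is $w\in W$ with
\begin{equation}
 R=b_0+wx_{10}+\dots+wx_T\,.
\end{equation}
Each summand is orthogonal to $R$ and lies in $\K$ by (A4) and~\eqref{eq:RR}. In its decomposition~\eqref{eq:zariski}, both parts are non-negative on $R$, so both are orthogonal to $R$. The causal part is then a multiple of $R$. Adding these decompositions gives
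\begin{equation}
 (1-\gamma)R=N\,,
\end{equation}
where $N$ is a finite non-negative combination of generators. We have $N\neq0$, since $wx_{10}$ is not a multiple of $R$. Pairing with an interior point of $\T$ shows that $\gamma<1$. So $R$ is also a combination of generators. The failure of this property for one particular $R$ is what excludes the $T=11$ example of~\cite{HKX}.

\begin{framed}
\noindent\textbf{Ray completeness.} Every non-zero lattice charge in $\K$ has a positive multiple that is a finite sum of generators and, if $T=9$, copies of $b_0$. In particular, it has a populated multiple.
\end{framed}
The hypothesis of~\cite{HKX} concerns two kinds of directions in six dimensions, namely admissible E-string candidates and gauge instanton charges $b_i$. The former lie in $\K$ by~\eqref{eq:RR}. The latter lie in $\K$ because the gauge kinetic terms $J\cdot b_i$ are non-negative on $\T$. The hypothesis therefore holds for both.

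\subsection{Integral charges}
\label{sub:integral}

For $Q\in\U$ and $T\geq3$ we can identify the only obstructions to writing $Q$ itself as a sum of generators. Fix a lattice point $J_0$ in the interior of $\T$, and argue by induction on the integer $J_0\cdot Q$. It suffices to consider a non-zero $Q\in\U$ that is not a sum of two non-zero elements of $\U$, and for which $Q-C\notin\U$ for every generator $C$.

By~\eqref{eq:subtract}, we have $c(Q-C)\leq-2$ for all $C\in\B$. Then~\eqref{eq:csub} gives $2\,Q\cdot C\geq c(Q)\geq0$, so $Q\in\T$. In particular $Q^2$ and $\beta=b_0\cdot Q$ are non-negative. If $c(Q)=0$, then $Q$ is a Type II charge.

Suppose that $c(Q)>0$, so that no generator is orthogonal to $Q$. If $\beta$ vanished, $Q$ would be timelike, and~\eqref{eq:face} would give $b_0=0$. Hence $\beta\geq1$. Since $Q$ is non-negative on $\E\subset\K$, it has a reduced form. By (L1) and (L2) we have $c(Q-E)\leq-2$ for every $E\in\E$, and so in the reduced form
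\begin{equation}
 0<c(Q)=(m_3+1)\beta+Y\leq2m_T\leq2m_3\,.
\end{equation}
This forces $\beta=1$, $m_T\geq1$ and $Y<m_T$. Each non-zero term of $Y$ in~\eqref{eq:noether} is at least $m_T$, so $Y=0$. All $m_i$ are then equal to one integer $m$, and $a=3m$. Thus $Q=mb_0$ with $m(9-T)=1$. We conclude:
\begin{framed}
\noindent For $T\geq3$, every $Q\in\U$ is a finite sum of generators, of Type II charges if $T\geq9$, and of copies of $b_0$ if $T=8$.
\end{framed}
For $3\leq T\leq7$, every lattice point of the tensor cone is therefore populated. Black string charges point along this cone~\cite{KVX}, so this is a multi-string version of the completeness conjectured for BPS black branes in~\cite{VWX}. The additional summands cannot be dropped in general. If all generators are E-strings, then $b_0$ is not a sum of generators at $T=8$, and no multiple of it is such a sum at $T=9$.

\section{Existence of the cone and examples}
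\label{sec:existence}

So far we have assumed that a consistent cone exists. We now determine when it does. Take $T\geq3$, the lattice (A1), and a finite set $\F\subset\Gamma$ of charges of the types~\eqref{eq:types}, with non-negative degrees and non-negative mutual intersections. A \emph{completion} of $\F$ is a set $\G\subseteq\CE$ for which $\B=\F\cup\G$ satisfies (A2)--(A4). By~\eqref{eq:closed}, the only possibility is $\G=\CE\cap\E$, and we make this choice from now on.

\subsection{Three finite conditions}
\label{sub:conditions}

We will show that $\G$ is a completion exactly when the following conditions hold.
\begin{itemize}
\item[(I)] $\Cone(\F_{\rm LST})$ contains no line, and it contains $x_i$ and $f-x_i$ for $i=2,\dots,T$.
\item[(II)] $E\cdot F\geq0$ for all $F\in\F$ and $E\in\E$ with $d(E)<d(F)$.
\item[(III)] The algorithm of Section~\ref{sub:membership} accepts $X=b_0$.
\end{itemize}
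Each is a finite check, because $\E$ has finitely many elements in each degree.

The conditions are necessary. Condition (I) follows from~\eqref{eq:RR} and from~\eqref{eq:face} with $J=f$. If $E\cdot F<0$, then~\eqref{eq:csub} and~\eqref{eq:subtract} give $E-F\in\U$, which is (II). Condition (III) is (A4).

Now assume (I)--(III), and define $\K=\Cone(\F\cup\G)$ and $\T=\K^\vee$. Property (A2) holds by (L2) and the definition of $\CE$, and clearly $f\in\T$. We verify the rest of (A3) and (A4) in three steps, using from Section~\ref{sec:unique} only the lattice facts (L1)--(L3), \eqref{eq:negE} and~\eqref{eq:null}.

\paragraph*{Interior of the tensor cone.}
Let $\mathcal O$ be the open set of future timelike vectors that are positive on $\F$ and on $x_1-(T-1)f$. By (I), some vector $J_1$ is positive on $\F_{\rm LST}$, and any such vector is positive on $f$ and on all $x_i$, $f-x_i$ with $i\geq2$. Then $J_1+Mf\in\mathcal O$ for large $M$, so $\mathcal O$ is non-empty.

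Write $Q\in\U$ as $Q=af+d\,x_1-\sum_{i\geq2}m_ix_i$, where $d=d(Q)\geq0$. Then
\begin{equation}
 0\leq c(Q)=2a(d+1)-d(d-1)-\sum_{i\geq2}m_i(m_i+1)\,.
\end{equation}
Put $m^\pm=\max(\pm m,0)$. Every integer $m$ obeys $m(m+1)\geq2(d+1)(m^+-d)$. For $m<0$ this is clear, and for $m\geq0$ the difference is $(m-d)(m-d-1)+d(d+1)$. Hence $k=a-\sum_im_i^++(T-1)d$ is non-negative, and
\begin{equation}
 Q=kf+d\,\bigl(x_1-(T-1)f\bigr)+\sum_{i\geq2}\bigl[m_i^+(f-x_i)+m_i^-x_i\bigr]\,.
 \label{eq:expand}
\end{equation}
Every non-zero element of $\U$ is therefore positive on $\mathcal O$. In particular $\mathcal O\subset\T$.

\paragraph*{Decomposition of $\U$.}
Let $\mathcal K'=\K+\Fut$, and fix $J_0\in\mathcal O\cap\Gamma$. We show that $Q\in\mathcal K'$ for all $Q\in\U$, by induction on $J_0\cdot Q$. If $Q^2\geq0$, then $Q\in\Fut$. Otherwise $b_0\cdot Q>0$, and~\eqref{eq:negE} and (L2) give $E\in\E$ with $Q-E\in\U$. If $Q\neq E$, the induction hypothesis applies to both $E$ and $Q-E$.

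It remains to treat $Q=E$. If $d(E)=0$, then $E\in\K$ by~\eqref{eq:expand} and (I). If $d(E)>0$ and $E$ is non-negative on $\F$, then $E\in\G$. Finally, if $E\cdot F<0$ for some $F\in\F$, then $E-F\in\U$ by~\eqref{eq:csub} and (II), and the induction hypothesis applies to $E-F$. This proves $\U\subset\mathcal K'$. By (III) and~\eqref{eq:zariski}, also $b_0\in\mathcal K'$. Consequently, every vector of $\T\cap\Fut$ is non-negative on $\E$ and on $b_0$.

\paragraph*{Causality.}
Suppose that some $X\in\T$ lies outside $\Fut$. A segment joining a generic point of $\mathcal O$ to $X$ crosses the future light cone at a non-zero interior point of $\T$. So the interior of $\T$ contains an open piece of the light cone. Rational rays are dense in this piece, and it is not contained in $b_0^\perp$. It therefore contains a primitive null $R\in\Gamma$ with $b_0\cdot R\neq0$. By the previous step and~\eqref{eq:null}, $R=wf$ for some $w\in W$. For small $\epsilon>0$, the vector
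\begin{equation}
 R_\epsilon=w\Bigl(f+\epsilon\,x_T+\tfrac14\epsilon^2(\ell+x_1)\Bigr)
\end{equation}
is future null and lies in $\T$. But $R_\epsilon\cdot wx_T=-\epsilon<0$, although $wx_T\in\E$. This contradiction shows that $\T\subseteq\Fut$. By duality $\Fut\subseteq\K$, so $\mathcal K'=\K$ and $b_0\in\K$. We have proved:
\begin{framed}
\noindent\textbf{Existence theorem.} For $T\geq3$, a fixed set $\F$ admits a completion if and only if (I), (II) and (III) hold. The completion is unique and equals $\CE\cap\E$.
\end{framed}

\subsection{The reconstruction procedure}

The reconstruction now takes the following form.
\begin{enumerate}
\item Determine $\F$ from the gauge and LST data as in~\cite{HKX}.
\item Check (I)--(III). If one of them fails, the EFT is incompatible with (A1)--(A4).
\item List the candidates degree by degree, and keep those that Cremona reduction brings to $x_T$.
\end{enumerate}
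Step 2 also produces the decomposition $b_0=P+N$. If $p=P^2$ is positive, step 3 terminates at a known degree. Indeed, a generator $e\in\G$ outside the support of $N$ has $0\leq P\cdot e\leq b_0\cdot e=1$, and $d(P)\leq2$. The Cauchy--Schwarz inequality in the negative-definite space $P^\perp$ then gives
\begin{equation}
 d(e)\leq\frac{d(P)}{p}\Bigl(P\cdot e+\sqrt{p+(P\cdot e)^2}\Bigr)\leq\frac{2\bigl(1+\sqrt{1+p}\bigr)}{p}\,.
\end{equation}

\subsection{Examples}

We give one reconstruction beyond $T=10$, one direct constraint on the gauge sector, and one fixed set that is excluded by (II).

\subsubsection{An all-degree reconstruction at \texorpdfstring{$T=11$}{T=11}}

Let $\F$ consist of the pairs $x_i,f-x_i$ for $i=2,\dots,11$, and of
\begin{equation}
 C_1=2\ell-\sum_{i=4}^{11}x_i\,,\qquad C_2=4\ell-2(x_1+x_2+x_3)-\sum_{i=4}^{11}x_i\,.
\end{equation}
These are two orthogonal $(-4)$-generators of degree two, as appropriate for $\mathfrak{so}_8\oplus\mathfrak{so}_8$, and $C_1+C_2=2b_0$. Condition (I) is immediate. The algorithm applied to $b_0$ can select $C_1$ and then $C_2$, and it ends with $P=0$. So (III) holds.

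For (II), the exceptional classes of degree zero are already in $\F$. One of degree one is non-negative on $x_i$ and $f-x_i$ by (L2), so it has the form $E=af+x_1-\sum_{i\in I}x_i$ with $I\subseteq\{2,\dots,11\}$ and $|I|=2a$. Then $E\cdot C_1=|I\cap\{2,3\}|$ and $E\cdot C_2=2-E\cdot C_1$ are both non-negative. The cone therefore exists, and its external E-strings in all degrees are
\begin{equation}
 \G=\{E\in\E\mid d(E)>0,\ 0\leq E\cdot C_1\leq2\}\,.
\end{equation}
Not every candidate survives. The charge $5\ell-3x_2-x_3-3x_4-\sum_{i=5}^{11}x_i$ lies in $\CE$, but one reflection takes it to $a=3$ with multiplicities $(1^9,0,-1)$. It is not a generator.

\subsubsection{Gauge couplings and the frozen generator}

Let $D\in\K\cap\Gamma$ be non-zero with $D^2\geq b_0\cdot D$. Then $c(-D)\geq0$ and $-D\notin\K$, so the lattice Riemann--Roch theorem gives $D-b_0\in\K$. For a gauge factor of genus $g_i=1+\frac12(b_i^2-b_0\cdot b_i)\geq1$, this means
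\begin{equation}
 J\cdot b_i\geq J\cdot b_0\qquad\text{throughout the tensor moduli space}\,.
\end{equation}
The inverse squared gauge coupling is thus bounded below by the Gauss--Bonnet coefficient.

Apply this to a generator with $C^2=b_0\cdot C=-1$, which supports $\mathfrak{su}_N$ with a symmetric hypermultiplet. Models containing it are studied in~\cite{HJK,HKX}. Since $b_0$ and $C-b_0$ both lie in $\K$, extremality makes $b_0$ a multiple of $C$, and $b_0\cdot C=-1$ fixes $b_0=C$. For $T\geq2$, this generator can therefore occur only at $T=10$, and only on the charge $b_0$.

\subsubsection{A fixed set excluded by condition (II)}

At $T=10$, take the fixed set $\{b_0\}\cup\{x_i,f-x_i\}_{i=2}^{10}$ of the $\mathrm{dP}_{10}$ example in~\cite{HKX}, and add $F=b_0+2x_1$. This charge has $F^2=-1$, $b_0\cdot F=1$ and $d(F)=4$, and it is non-negative on the other fixed generators. Conditions (I) and (III) hold. However, $x_1\cdot F=-1$ and $d(x_1)=1$, so (II) fails and no completion exists. At the level of cones, (II) is thus independent of the conditions on the LST sector and on $b_0$.

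\section{Geometric interpretation}
\label{sec:geometry}

If $\K$ is the Mori cone of a smooth rational surface with canonical class $K=-b_0$, then $\chi(\mathcal O(Q))=1+c(Q)/2$. The alternative between $Q$ and $-b_0-Q$ is the familiar consequence of Riemann--Roch and Serre duality. It is used for E-string candidates in~\cite{HKX}, and for numerical exceptional curves on anticanonical pairs in~\cite{Friedman}. The path $J+tK$ is the one followed by the minimal model program with scaling, and the local finiteness of walls in the region $b_0\cdot J>0$ corresponds to Mori's cone theorem~\cite{Mori}. An analogue of that theorem for tamed almost complex four-manifolds is proved in~\cite{Zhang}.

On the blowup of $\mathbb P^2$ at very general points, the $(-1)$-curves form the Cremona orbit $\E$~\cite{Nagata}. Dumitrescu and Osserman~\cite{DO} characterized them by non-negative intersection with $(-1)$-curves of smaller degree. The equality $\Slow=\CE\cap\E$ is the counterpart of their criterion in the presence of fixed generators.

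All these geometric results start from a manifold on which curves can be found. Section~\ref{sub:flow} shows that, for the purpose of determining the cone, causality of $\T$, the inequality $b_0\cdot C\leq C^2+2$ and local finiteness of walls can take its place. We neither assume nor prove that the fixed generators are realized by curves on one surface.

\section{Conclusions}
\label{sec:conclusion}

We have shown that the low-energy data determine the BPS string cone for every $T\geq2$ with $b_0\neq0$, and that BPS Ray Completeness follows from the other assumptions of~\cite{HKX}. Both results rest on a Riemann--Roch theorem that holds for the tensor cone without any geometric realization. For $T\geq3$, the external E-strings are the candidates in one Cremona orbit, and three finite conditions decide whether a consistent cone exists.

These statements are conditional on the physical framework summarized in (A1)--(A4), and they do not cover the branch $T=9$, $b_0=0$. The existence theorem concerns the cone only. A completion may still violate the current algebra conditions on one of its E-strings, and it need not come from a UV-complete theory. Our population results allow multi-string configurations and do not determine which charges support single strings.

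It would be interesting to know whether the current algebra conditions can also be reduced to a finite check when $\G$ is infinite. One could also apply conditions (I)--(III) to the tensor bases built from the blocks of~\cite{HJK}, and compare the surviving bases with those of F-theory.

\end{document}
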